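\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\title[The Sharp Lewy Theorem for Elliptic Equations]{The Sharp Lewy Theorem for Gradient-Dependent Elliptic Equations and a Classification of the Equations with the Lewy Property}
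\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range of Lewy's theorem on gradient maps in two settings. First, consider $C^{2,\alpha}$ solutions of $a^{ij}(Du)u_{ij}=0$ in dimension three. We prove that local injectivity of $Du$ forces $\det D^2u\ne0$ for all positive definite $a$ with modulus of continuity $\omega$ if and only if
\[
 \int_0^1\frac{dt}{\omega(t)}=\infty .
\]
Under this condition it is enough that $Du$ be open, or that $\det D^2u$ neither change sign nor vanish identically. Second, in every dimension $n\ge3$ we classify the smooth elliptic equations $F(D^2u,Du,u,x)=0$ for which Lewy's theorem holds. The criterion is that the equation, restricted to singular Hessians and written in terms of the inverse of their nonsingular part, should define a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

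A smooth injective map may have a vanishing Jacobian, but an elliptic equation can prevent this. Lewy showed that it does so for planar harmonic mappings \cite{Lewy1936}. For harmonic mappings of $\R^3$ the statement is false \cite{Wood}, but it survives for gradients: a harmonic function of three variables with injective gradient has a nonsingular Hessian \cite{Lewy1968}. Gleason and Wolff extended the underlying maximum principle to higher dimensions, for Hessians with at most one negative eigenvalue \cite{GW}. Qiu, Yan, Zhou and Zhu have recently proved a corresponding Liouville theorem in $\R^3$ \cite{QYZZ}.

Nonlinear versions are recent. Li, Liu and Ma treated $p$-harmonic functions of three variables without critical points \cite{LLM}. The most general result known to us is due to Liu and Shi \cite[Theorem~1.1]{LiuShi}. It concerns
\begin{equation}\label{eq:main}
 a^{ij}(Du)u_{ij}=0\qquad\text{in }\Omega\subset\R^3
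\end{equation}
with $a$ positive definite and of class $C^\infty$, and says that a $C^{2,\alpha}$ solution whose gradient is a local homeomorphism has $\det D^2u\ne0$. Both proofs differentiate the equation twice after a partial Legendre transform where the Hessian has rank two, and use a Taylor expansion where it has rank zero.

Our first aim is to find exactly how much regularity of $a$ is needed. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes at $0$ and only there. We write $a\in C^\omega_\loc$ if $|a(q)-a(q')|\le C_K\,\omega(|q-q'|)$ on each compact set $K$. The space of real symmetric $n\times n$ matrices is denoted by $\Sym_n$, and $0<\alpha<1$ throughout. For a $C^2$ function $u$ on a domain $\Omega\subset\R^n$ we consider two properties.
\begin{enumerate}[label=(L\arabic*)]
\item If $\det D^2u$ does not change sign in $\Omega$, then it vanishes identically or nowhere.
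\item If $Du:\Omega\to\R^n$ is an open map, then $\det D^2u$ vanishes nowhere.
\end{enumerate}
A continuous locally injective map is open, so (L2) contains Lewy's conclusion.

\begin{theorem}[Sharp Lewy theorem]\label{thm:sharp}
Let $\omega$ be a modulus.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\omega$ satisfies the Osgood condition
\begin{equation}\label{eq:osgood}
 \int_0^1\frac{dt}{\omega(t)}=\infty .
\end{equation}
Let $\mathcal U\subset\R^3$ be open and let $a\in C^\omega_\loc(\mathcal U,\Sym_3)$ be positive definite. Let $\Omega\subset\R^3$ be a domain and let $u\in C^{2,\alpha}_\loc(\Omega)$ solve \eqref{eq:main}, with $Du(\Omega)\subset\mathcal U$. Then $u$ satisfies \textup{(L1)} and \textup{(L2)}. In particular, if $Du$ is locally injective, it is a local $C^{1,\alpha}$-diffeomorphism.
\item Suppose that \eqref{eq:osgood} fails. Then there are a uniformly elliptic $a\in C^\omega_\loc(\R^3,\Sym_3)$ and a solution $u\in C^\infty(\R^3)$ of \eqref{eq:main} such that $Du$ is a homeomorphism of $\R^3$, while $\det D^2u$ is nonpositive and vanishes exactly on a plane.
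\end{enumerate}
\end{theorem}

Thus Lipschitz and log-Lipschitz coefficients are admissible, and no H\"older class $C^{0,\beta}$ with $\beta<1$ is. Property (L1) involves no topological hypothesis, and it strengthens \cite[Theorem~1.1]{LiuShi} even for smooth $a$. The assumption $u\in C^{2,\alpha}_\loc$ is the one made in \cite{LiuShi}. By Schauder theory it holds for every $C^2$ solution when $a$ is also H\"older continuous. Taking for $a$ the symmetric part of $D\mathcal F$ gives the following consequence.

\begin{corollary}\label{cor:flux}
Let $\mathcal F\in C^{1,1}_\loc(\mathcal U,\R^3)$ satisfy $D\mathcal F+D\mathcal F^T>0$. Then every $C^2$ solution of $\operatorname{div}\mathcal F(Du)=0$ in a domain of $\R^3$ satisfies \textup{(L1)} and \textup{(L2)}.
\end{corollary}

We do not claim that the Osgood threshold is optimal within this smaller, divergence-form class.

Under the hypotheses of Theorem~\ref{thm:sharp} the equation cannot be differentiated even once. We keep the partial Legendre transform $\phi(y,s)$ of \cite{LLM,LiuShi}, but estimate its distance from the functions that are affine in $s$. Together with a blow-up argument, this gives a weak Harnack inequality for the middle eigenvalue of $D^2u$. The inequality holds above the level $\sqrt\mu$ on balls whose radius is a small multiple of $\omega^{-1}(\mu)/\mu$. The Osgood condition is what allows a chain of such balls to carry smallness over a fixed distance. Ranks two and zero are handled together, and the Gordan--Noether theorem and the monodromy lemma of \cite{LLM,LiuShi} are not used. Weak Harnack inequalities for Hessian eigenvalues of convex solutions were obtained in \cite{SW}. The Osgood condition has a similar role in the Harnack inequality of \cite{Julin} and in the unique continuation theorem of \cite{Jeznach}.

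Our second aim is to find which equations obey Lewy's theorem when regularity is not an issue. Let $F=F(H,q,z,x)$ be smooth on an open subset of $\Sym_n\times\R^n\times\R\times\R^n$ and elliptic, that is, $F_H>0$. Consider
\begin{equation}\label{eq:F}
 F[u]:=F(D^2u,Du,u,x)=0 .
\end{equation}
Given $(q,z,x)$, a vector $\xi\ne0$, and an $n\times(n-1)$ matrix $J$ with range $\xi^\perp$, put
\begin{equation}\label{eq:Psi}
 \Psi(P,s)=F\bigl(JP^{-1}J^T,\ q,\ z+s\,q\cdot\xi,\ x+s\xi\bigr)
\end{equation}
on the open subset of $\Sym_{n-1}\times\R$ where this makes sense. The matrix $\Psi_P=-P^{-1}J^TF_HJP^{-1}$ is negative definite, so $\Sigma=\{\Psi=0\}$ is a smooth, possibly empty, hypersurface. We call $F$ \emph{inverse-flat} if every component of every such $\Sigma$ lies in an affine hyperplane.

\begin{theorem}[Classification theorem]\label{thm:class}
Let $n\ge3$ and let $F$ be smooth and elliptic. The following statements about smooth solutions of \eqref{eq:F} on domains of $\R^n$ are equivalent.
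\begin{enumerate}[label=\textup{(\roman*)}]
\item Every solution with injective gradient has a nowhere singular Hessian.
\item Every solution satisfies \textup{(L1)}.
\item Every solution satisfies \textup{(L2)}.
\item $F$ is inverse-flat.
\end{enumerate}
\end{theorem}

We then say that $F$ has the \emph{Lewy property}. Inverse-flatness is a two-sided counterpart of the inverse-convexity conditions used for convex solutions and in constant rank theorems \cite{ALL,CGM,BianGuan}. It also explains the dimension in Theorem~\ref{thm:sharp}. For $F=\tr(a(q)H)$ the equation of $\Sigma$ is
\begin{equation}\label{eq:adj}
 \tr\bigl(J^Ta(q)J\,\adj P\bigr)=0,
\end{equation}
and the adjugate is linear on $2\times2$ matrices. Hence these operators are inverse-flat when $n=3$.

Section~\ref{sec:prelim} sets up the partial Legendre transform and the facts we need about harmonic polynomials. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:three} and Theorem~\ref{thm:class} in Section~\ref{sec:class}. Section~\ref{sec:examples} applies the criterion to quasilinear and Hessian equations.

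\section{Preliminaries}\label{sec:prelim}

Matrices carry the Hilbert--Schmidt norm. The eigenvalues of a matrix in $\Sym_3$ are written $\lambda_1\ge\lambda_2\ge\lambda_3$. The linear elliptic estimates we use can be found in \cite{GT}.

Consider a substitution $u\mapsto c\,u(Mx+b)+l(x)$, with $c\ne0$, $M$ invertible and $l$ affine. It preserves ellipticity, after a change of sign of $F$ if $c<0$. It acts on the hypersurfaces $\Sigma$ by linear changes of $(P,s)$, so it preserves inverse-flatness. It also preserves the hypotheses of Theorem~\ref{thm:sharp}(a).

Write $x=(x',x_n)$. Let $u\in C^2$, and suppose that $B=D^2_{x'}u$ is invertible. Then $(y,s)=(D_{x'}u,x_n)$ are local $C^1$ coordinates. As in \cite{LLM,LiuShi}, the partial Legendre transform is $\phi(y,s)=x'\cdot y-u$. It satisfies $D_y\phi=x'$ and $\phi_s=-u_n$, and so is of class $C^2$. With
\[
 P=D_y^2\phi=B^{-1},\quad X=D_y\phi_s,\quad w=\phi_{ss},\quad
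 J=\begin{pmatrix}I\\-X^T\end{pmatrix},\quad \xi=\begin{pmatrix}X\\1\end{pmatrix},
\]
we have $J^T\xi=0$ and
\begin{equation}\label{eq:legendre}
 Du=(y,-\phi_s),\qquad D^2u=JP^{-1}J^T-w\,e_n\otimes e_n,\qquad \det D^2u=-w\det B .
\end{equation}
We collect the following quantities into one variable:
\begin{equation}\label{eq:iota}
 \iota=\bigl(y,\ \phi_s,\ X,\ \phi-s\phi_s,\ D_y\phi-sX\bigr).
\end{equation}
Then $(P,w,s,\iota)$ are coordinates on the space of $2$-jets of $\phi$. Define $G$ by
\[
 G[\phi]=G(P,w,s,\iota)=-F(D^2u,Du,u,x).
\]
By \eqref{eq:legendre}, at a jet with $X=0$ the derivative of $G$ with respect to $D^2\phi$ is
\begin{equation}\label{eq:G-elliptic}
 TF_HT>0,\qquad T=\diag(B,1).
\end{equation}

The quantities $q=Du$, $J$, $\xi$ and
\[
 x-s\xi=(D_y\phi-sX,0),\qquad u-s\,q\cdot\xi=y\cdot(D_y\phi-sX)-(\phi-s\phi_s)
\]
depend only on $\iota$. Therefore, for fixed $\iota$, the function $-G(P,0,s,\iota)$ is one of the functions $\Psi(P,s)$ in \eqref{eq:Psi}.

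Now take a zero of $G$ with $w=0$ and $X=0$. Since $\partial G/\partial P_{11}>0$ there, on a small coordinate box around it the equation $G=0$ is equivalent to
\[
 \Gamma:=P_{11}-f=0,
\]
where $f$ depends on the remaining variables. If $F$ is inverse-flat, then
\begin{equation}\label{eq:normal}
 (P,s)\longmapsto\Gamma(P,0,s,\iota)\quad\text{is affine for each fixed }\iota .
\end{equation}

\begin{lemma}\label{lem:open}
Let $u\in C^2(\Omega)$, $\Omega\subset\R^n$, and let $Du$ be open. Then $\det D^2u$ does not vanish identically on any ball, and it does not change sign near a point where $D^2u$ has rank $n-1$.
\end{lemma}

\begin{proof}
By the area formula, a ball on which the determinant vanished would have an image of measure zero. This proves the first claim.

For the second, rotate the kernel to the $x_n$-axis. The map $(y,s)\mapsto(y,-\phi_s)$ is open on a cube. Hence each function $\phi_s(y,\cdot)$ is open, and so strictly monotone. For fixed $s_1<s_2$ the continuous function $\phi_s(y,s_2)-\phi_s(y,s_1)$ has no zero, so the sense of monotonicity does not depend on $y$. Thus $w$ does not change sign.
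\end{proof}

We use two classical theorems. The first is strong unique continuation: a solution of $A^{ij}(x)v_{ij}=0$, with $A$ smooth and positive definite, that vanishes to infinite order at a point vanishes near that point \cite{GL}. The second is the following.

\begin{theorem}[Lewy \cite{Lewy1968}, Gleason--Wolff \cite{GW}]\label{thm:LGW}
Let $U$ be harmonic in a domain of $\R^3$, and let $D^2U$ have at most one negative eigenvalue at each point. Then $\det D^2U$ vanishes identically or nowhere.
\end{theorem}

The superharmonicity in part (2) of the next lemma, and part (3), are due to Qiu, Yan, Zhou and Zhu \cite[Lemma~2.1 and Theorem~1.2]{QYZZ}. We include short proofs.

\begin{lemma}\label{lem:harmonic}
Let $U$ be a harmonic polynomial on $\R^3$ with $D^2U\not\equiv0$, and let $V=\{D^2U\ne0\}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The set $V$ is connected and its complement has measure zero.
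\item If $\det D^2U$ does not change sign and is not identically zero, then $|\lambda_2(D^2U)|^{1/3}$ is positive and superharmonic on $\R^3$.
\item If $\det D^2U\equiv0$, then after a rotation $U_3$ is constant, and $\R^3\setminus V$ is a finite union of parallel lines.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A harmonic function whose gradient vanishes on a piece of surface is constant. Applying this to the functions $U_i$, we see that the algebraic set $\R^3\setminus V$ has dimension at most one.

(2) Replacing $U$ by $-U$ if necessary, we may assume $\lambda_2\ge0$. Then $\lambda_2>0$ by Theorem~\ref{thm:LGW}. It suffices to show that $\Delta\varphi\le\frac23|D\varphi|^2/\varphi$ at any point where a smooth function $\varphi$ touches $\lambda_2$ from below. Diagonalize $D^2U$ at that point. If $\lambda_1>\lambda_2$, then $\varphi_k=U_{22k}$ and
\begin{equation}\label{eq:jacobi}
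 \Delta\varphi\le\Delta\lambda_2
 =2\sum_k\Bigl(\frac{U_{23k}^2}{\lambda_2-\lambda_3}-\frac{U_{12k}^2}{\lambda_1-\lambda_2}\Bigr).
\end{equation}
Since $\lambda_2-\lambda_3=(\lambda_1-\lambda_2)+3\lambda_2$, the coefficient of $U_{123}^2$ is negative. Since $U_{233}=-U_{112}-U_{222}$, the Cauchy--Schwarz inequality gives
\[
 \frac{U_{233}^2}{\lambda_2-\lambda_3}\le\frac{U_{112}^2}{\lambda_1-\lambda_2}+\frac{U_{222}^2}{3\lambda_2}.
\]
Hence $\Delta\varphi\le2(U_{222}^2+U_{223}^2)/(3\lambda_2)$, as required.

If $\lambda_1=\lambda_2$, the first-order expansion of this double eigenvalue shows that touching from below forces $U_{ijk}=\varphi_k\delta_{ij}$ for $i,j\le2$. In particular $U_{12k}=0$. By interlacing, $\varphi$ also touches from below the larger eigenvalue of the block $(U_{ij})_{i,j\ge2}$, which is simple. So the bound \eqref{eq:jacobi} for $\Delta\varphi$ holds without the terms $U_{12k}$, and we conclude as before.

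(3) On $V$ the trace-free matrix $D^2U$ has rank two. Fix a point of $V$, rotate the kernel there to the $x_3$-axis, and take the partial Legendre transform. Since $w\equiv0$, along the vertical line through the point we have $X=0$ and $P=P_0+sD_yX$, with $D_yX$ constant. On this line $B=P^{-1}$ is trace-free, so $|B|^2|P|^2=4$. Both factors are polynomials in $s$, hence $D_yX=0$.

Thus the kernel direction $(X,1)$ has zero derivative at the chosen point. The point was arbitrary, so the kernel is constant on $V$, and after a rotation $U_3$ is constant. The complement of $V$ is then the zero set of $U_{11}-iU_{12}$, a nonzero polynomial in $x_1+ix_2$.
\end{proof}

\section{The sharp Lewy theorem in dimension three}\label{sec:three}

We work near the origin. So that the argument also serves for Theorem~\ref{thm:class}, we treat two situations together.
\begin{itemize}
\item[(Q)] The hypotheses of Theorem~\ref{thm:sharp}(a) hold, and $0\in\Omega$.
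\item[(S)] The function $u$ is a smooth solution of \eqref{eq:F}, with $n=3$ and $F$ inverse-flat. Moreover $D^2u(0)=0$, and $F(0,q,z,x)=0$ for all $(q,z,x)$ near $(Du(0),u(0),0)$. In this case we put $\omega(t)=t$.
\end{itemize}
In case (S) we have $F=\tr(\cA(H,q,z,x)H)$ near the $2$-jet of $u$ at $0$, with $\cA$ smooth and positive definite. So in both cases
\[
 \tr\bigl(A(x)D^2u\bigr)=0
\]
near $0$, with $A$ continuous and positive definite. After a linear change of variables, $A(0)=I$. Wherever $D^2u\ne0$ we have $\lambda_1>0>\lambda_3$. Hence $D^2u$ never has rank one, and $\det D^2u$ has the same zeros as the $C^\alpha$ function
\[
 \lambda=|\lambda_2(D^2u)| .
\]

Replacing $\omega(t)$ by $\omega(t)+t$ does not affect \eqref{eq:osgood}. We may therefore assume that $\omega$ is strictly increasing and that $\omega(t)\ge t$. Define
\[
 \ell(\mu)=\omega^{-1}(\mu)/\mu .
\]
Then $\ell$ is nondecreasing and $\ell\le1$. By Fubini's theorem,
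\begin{equation}\label{eq:ell}
 \int_0^1\ell(\mu)\frac{d\mu}{\mu}=\int_0^{\omega^{-1}(1)}\Bigl(\frac1{\omega(t)}-1\Bigr)dt=\infty .
\end{equation}

We begin with a doubling inequality. The first step of its proof is a version of the three-annulus argument of \cite{Simon}. Put
\[
 \cI(x,r)=\int_{B_r(x)}|D^2u|^2,\qquad \eta(x,r)=\bigl(\cI(x,r)/|B_r|\bigr)^{1/2}.
\]

\begin{lemma}\label{lem:doubling}
Suppose that $u$ is not affine in any neighborhood of $0$. Then there are positive constants $r_0,c,C,N$ such that
\[
 \eta(x,Rr)\le CR^N\eta(x,r),\qquad \eta(x,r)\ge c\,r^N
\]
whenever $|x|\le r_0$ and $0<r\le Rr\le r_0$.
\end{lemma}

\begin{proof}
Suppose that $|A-I|\le\eps\le1$ on a ball $B_R(x)$, so that $|\Delta u|\le\eps|D^2u|$ there. The Newtonian potential $v$ of $\mathbf 1_{B_R(x)}\Delta u$ satisfies $\|D^2v\|_{L^2}^2\le\eps^2\cI(x,R)$. Expanding the harmonic matrix $D^2(u-v)$ in spherical harmonics, we obtain $c_j\ge0$ with
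\begin{equation}\label{eq:expand}
 \Bigl|\cI(x,\rho)-\sum_{j\ge0}c_j\rho^{2j+3}\Bigr|\le3\eps\,\cI(x,R),\qquad 0<\rho\le R .
\end{equation}

\emph{Step 1.} Let $\nu\ge2$ be an even integer and $\sigma=e^{-1/\nu}$. Suppose that
\begin{equation}\label{eq:trap}
 \max_{\overline{B_R(x)}}|A-I|\le c_*\nu^{-2},\qquad \cI(x,R)\le e\,\cI(x,\sigma R),
\end{equation}
where $c_*$ is a small absolute constant. For odd $m$ we have
\[
 e^{-1}\sigma^{-m}+e\sigma^m=2\cosh\frac{m-\nu}{\nu}\ge2+\nu^{-2}.
\]
Hence \eqref{eq:expand} gives
\[
 e^{-1}\cI(x,R)+e\,\cI(x,\sigma^2R)\ge(2+\nu^{-2})\cI(x,\sigma R)-Cc_*\nu^{-2}\cI(x,R)\ge2\cI(x,\sigma R).
\]
So \eqref{eq:trap} holds with $\sigma R$ in place of $R$, and then with every $\sigma^jR$. It is therefore enough to find $\nu$ and $R$ for which \eqref{eq:trap} holds strictly at $x=0$. It then holds for all $x$ near $0$, and the lemma follows by iteration.

\emph{Step 2.} In case (S), apply strong unique continuation to $u$ minus its affine part. This gives $\cI(0,r)=cr^m(1+o(1))$ for some $m$ and some $c>0$. Take an even $\nu>m$ and $R$ small.

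In case (Q), for large $k$ let $r_k$ be the least radius with $\cI(0,r_k)=e^{-k}$. Put $d_k=\log(r_k/r_{k+1})$ and $\eps_k=\max_{\overline{B_{r_k}}}|A-I|$. Since $D^2u$ is bounded, Morrey's inequality gives
\[
 \operatorname{osc}_{B_{r_k}}Du\le C\|D^2u\|_{L^4(B_{r_k})}\le Ce^{-k/4}.
\]
Thus $\eps_k\le C\omega(e^{-k/4})\to0$.

The logarithm of the series in \eqref{eq:expand} is a convex function of $\log\rho$. Take $R=r_k$ and compare its slopes between the radii $r_{k+2}$, $r_{k+1}$ and $r_k$. We obtain $d_{k+1}\ge(1-C\eps_k)d_k$, and hence $d_k\ge ce^{-k/20}$. Choose an even $\nu\le Ce^{k/20}$ with $1/\nu<d_k$, and put $R=e^{1/\nu}r_{k+1}<r_k$. The second inequality in \eqref{eq:trap} then holds strictly at $0$.

Finally, $\omega(e^{-k/4})\le e^{-k/8}$ for infinitely many $k$. Otherwise $\omega(t)\ge c\sqrt t$ near $0$, contrary to \eqref{eq:osgood}. Along these $k$ we have $\eps_k\nu^2\le Ce^{-k/40}\to0$, which gives the first inequality.
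\end{proof}

The coefficients need not be Dini continuous, so compactness of blow-ups in $C^2$ requires a restriction on the scales.

\begin{lemma}\label{lem:blowup}
Suppose that $u$ is not affine in any neighborhood of $0$. Let
\begin{equation}\label{eq:scales}
 x_k\to0,\qquad \mu_k\to0,\qquad r_k/\ell(\mu_k)\to0,\qquad \eta_k:=\eta(x_k,r_k)\ge\sqrt{\mu_k},
\end{equation}
and put
\[
 u_k(x)=\frac{u(x_k+r_kx)-u(x_k)-r_kDu(x_k)\cdot x}{r_k^2\eta_k}.
\]
Then a subsequence of $u_k$ converges in $C^2_\loc(\R^3)$ to a harmonic polynomial $U$ with $DU(0)=0$ and $D^2U\not\equiv0$. Moreover, there are smooth inverse-flat operators $F_k$, converging to $\tr H$ in $C^1$ on compact sets, such that $F_k[u_k]=O(\mu_k)$ locally uniformly.
\end{lemma}

\begin{proof}
In case (Q), let $a_k$ be the mollification of $a$ at scale $\omega^{-1}(\mu_k)$. Near $Du(0)$ we have $|a_k-a|\le C\mu_k$ and $|Da_k|\le C/\ell(\mu_k)$. Put
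\[
 F_k=\tr\bigl(a_k(Du(x_k)+r_k\eta_kq)H\bigr),\qquad A_k(x)=a_k\bigl(Du(x_k+r_kx)\bigr).
\]
The operators $F_k$ are inverse-flat by \eqref{eq:adj}. They converge as claimed, because $\eta_k$ is bounded and $r_k/\ell(\mu_k)\to0$.

In case (S), put $A_k(x)=A(x_k+r_kx)$ and let $F_k$ be the rescaled operator
\[
 \tr\Bigl(\cA\bigl(\eta_kH,\ Du(x_k)+r_k\eta_kq,\ u(x_k)+r_kDu(x_k)\cdot x+r_k^2\eta_kz,\ x_k+r_kx\bigr)H\Bigr).
\]
Here $\eta_k\to0$, so again $F_k\to\tr H$ in $C^1$. In both cases, on each fixed ball, $A_k\to I$ with bounded Lipschitz constants, and
\begin{equation}\label{eq:error}
 |F_k[u_k]|=|\tr(A_kD^2u_k)|\le C\mu_k|D^2u_k| .
\end{equation}

By Lemma~\ref{lem:doubling}, $D^2u_k$ is bounded in $L^2_\loc$. Let $p=3/\alpha$. Apply the interior $W^{2,p}$ estimate for the equation $\tr(A(x_k+r_kx)D^2u_k)=0$ to $u_k$ minus a suitable affine function. It bounds $D^2u_k$ in $L^p_\loc$. Since $p>3$, $u_k(0)=0$ and $Du_k(0)=0$, the functions $u_k$ are bounded in $W^{2,p}_\loc$.

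Fix $R\ge1$. Solve $\tr(A_kD^2v_k)=\tr(A_kD^2u_k)$ in $B_{3R}$ with zero boundary values. By \eqref{eq:error}, $\|v_k\|_{W^{2,p}}\le C\mu_k$. By the Schauder estimate, $u_k-v_k$ is bounded in $C^{2,\alpha}(B_{2R})$. Since $u\in C^{2,\alpha}$, we also have $[D^2u_k]_{C^\alpha}\le C/\eta_k\le C\mu_k^{-1/2}$, and the same bound follows for $D^2v_k$ on $B_{2R}$. Compare $D^2v_k$ with its averages over balls of radius $\delta$, where $\delta^\alpha=\mu_k^{3/4}$. This gives
\[
 \sup_{B_R}|D^2v_k|\le C\bigl(\delta^{-\alpha}\mu_k+\delta^\alpha\mu_k^{-1/2}\bigr)\le C\mu_k^{1/4}.
\]

Thus $u_k$ is precompact in $C^2_\loc$, and \eqref{eq:error} gives $F_k[u_k]=O(\mu_k)$. Any limit $U$ is harmonic, and $|D^2U|^2$ has mean one on $B_1$. By Lemma~\ref{lem:doubling} it has polynomial growth, so it is a polynomial.
\end{proof}

The next proposition is the main step. It describes the middle eigenvalue when the limit $U$ is degenerate.

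\begin{proposition}\label{prop:linear}
In the setting of Lemma~\ref{lem:blowup}, suppose that $\det D^2u\ge0$ near $0$ and that $\det D^2U\equiv0$. Let $t_k>0$ satisfy $\mu_k/t_k\to0$. Then a subsequence of $|\lambda_2(D^2u_k)|/t_k$ converges locally in measure on $V=\{D^2U\ne0\}$, either to $+\infty$ or to a nonnegative harmonic function.
\end{proposition}

\begin{proof}
Since $V$ is connected, a diagonal argument reduces the claim to a neighborhood of a given point of $V$. By Lemma~\ref{lem:harmonic} we may rotate so that $U$ is independent of $x_3$. The matrix $B=D^2_{x'}U$ has negative determinant on $V$.

The maps $(D_{x'}u_k,x_3)$ converge in $C^1$ to the local diffeomorphism $(D_{x'}U,x_3)$. Hence the partial Legendre transforms $\phi_k$ of $u_k$ are defined on a fixed small closed cube $Q$ centered at the image of the given point. They converge in $C^2(Q)$ to the transform $\phi_\infty(y)$ of $U$. We write $P,X,w,\iota$ for the quantities attached to $\phi_k$, and regard $B$ as a function of $y$. By \eqref{eq:legendre},
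\[
 w\ge0,\qquad |\lambda_2(D^2u_k)|=(1+o(1))\,w
\]
uniformly at corresponding points. Put
\[
 L=\tr\bigl(B(y)^2D_y^2\bigr)+\partial_s^2 .
\]
Because $D_{x'}U$ is harmonic, $L$ is the Laplacian in $x$, written in the coordinates $(D_{x'}U,x_3)$. It therefore suffices to prove the alternative for $w/t_k$ near the center of $Q$, with solutions of $LW=0$ in place of harmonic functions.

Cubes below have sides parallel to the axes, and $cQ'$ is the concentric dilate of $Q'$. We write $\|\cdot\|_{Q'}$ for the $L^2$ norm with respect to normalized measure on $Q'$. Constants are independent of $k$ and of the subcubes.

\emph{Step 1: an approximate linear equation.}
On a cube $Q'\subset Q$, let $\Pi_j$ be the orthogonal projection, for each fixed $y$, onto polynomials in $s$ of degree at most $j$. Define
\[
 E(Q')^2=\|w\|_{Q'}^2+\|X-\Pi_0X\|_{Q'}^2+\|P-\Pi_1P\|_{Q'}^2 .
\]
The $s$-derivatives of $\phi_{k,s}$, of $\phi_k-s\phi_{k,s}$ and of $D_y\phi_k-s\Pi_0X$ are $w$, $-sw$ and $X-\Pi_0X$. So \eqref{eq:iota} and the Poincar\'e inequality in $s$ give
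\begin{equation}\label{eq:poincare}
 \|\iota-\Pi_0\iota\|_{Q'}\le CE(Q').
\end{equation}

The transforms $G_k$ of $F_k$ converge in $C^1$ to
\[
 G_\infty=w-\tr P^{-1}-X^TP^{-1}X .
\]
By the implicit function theorem, the corresponding functions $\Gamma_k$ of Section~\ref{sec:prelim} are defined on a fixed box, satisfy $|\Gamma_k|\le C|G_k|$, and converge in $C^1$ to $\Gamma_\infty$. Shrink $Q$ so that the jets of $\phi_\infty$ lie in the interior of this box. At these jets $X=0$, and therefore
\[
 d\Gamma_\infty=\beta\,\bigl(\tr(B^2dP)+dw\bigr),\qquad \beta=\beta(y)=1/(B^2)_{11}.
\]

Since $\phi_\infty$ does not depend on $s$, both $(P,w,s,\iota)$ and $(\Pi_1P,0,s,\Pi_0\iota)$ converge to the jet of $\phi_\infty$. The convergence is uniform on $Q'$ and uniform with respect to $Q'$. The mean value theorem gives numbers $\eps_k\to0$ such that
\begin{multline*}
 \Gamma_k(P,w,s,\iota)-\Gamma_k(\Pi_1P,0,s,\Pi_0\iota)\\
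 =\beta\bigl(L\phi_k-\tr(B^2\Pi_1P)\bigr)+O\bigl(\eps_k(|P-\Pi_1P|+w+|\iota-\Pi_0\iota|)\bigr).
\end{multline*}
The first term on the left is $O(\mu_k)$. The second is affine in $s$, by \eqref{eq:normal}. Using \eqref{eq:poincare}, we conclude that on $Q'$
\begin{equation}\label{eq:linear}
 L\phi_k=g+b_0(y)+s\,b_1(y),\qquad \|g\|_{Q'}\le C\bigl(\eps_kE(Q')+\mu_k\bigr).
\end{equation}

\emph{Step 2: a local estimate.}
We may assume that $L$ is smooth and uniformly elliptic on a fixed closed ball containing $Q$. Solve $L\chi=g\mathbf 1_{Q'}$ in that ball with zero boundary values. The $W^{2,2}$ estimate gives $\|D^2\chi\|_{Q'}\le C\|g\|_{Q'}$. Put $h=\phi_k-\chi$ and $W=h_{ss}$. The coefficients of $L$ do not depend on $s$, so \eqref{eq:linear} gives, in the sense of distributions,
\begin{equation}\label{eq:W}
 LW=0\ \text{ in }Q',\qquad \|w-W\|_{Q'}\le C\|g\|_{Q'} .
\end{equation}
In particular $W$ is smooth inside $Q'$.

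Let $Q_1,Q_2\subset\frac12Q'$ be cubes whose sides are at least one tenth of that of $Q'$. Since $w\ge0$, the local maximum principle bounds the negative part $W^-$ by $C\|g\|_{Q'}$ on $\frac34Q'$. Harnack's inequality for $W+\sup_{\frac34Q'}W^-$ then gives
\[
 \sup_{\frac23Q'}|W|\le C\Bigl(\inf_{\frac23Q'}|W|+\|g\|_{Q'}\Bigr)\le C\bigl(\|w\|_{Q_1}+\|g\|_{Q'}\bigr).
\]
The quantity $E(Q_2)$ is a seminorm of $\phi_k=h+\chi$. The contribution of $\chi$ is at most $C\|g\|_{Q'}$. For $h$ we have $\partial_s(D_yh_s)=D_yW$ and $\partial_s^2(D_y^2h)=D_y^2W$. If $r$ is the side of $Q'$, the contribution of $h$ is therefore at most
\[
 C\sup_{Q_2}\bigl(|W|+r|DW|+r^2|D^2W|\bigr)\le C\sup_{\frac23Q'}|W| .
\]
Thus
\begin{equation}\label{eq:local}
 E(Q_2)\le C\bigl(\|w\|_{Q_1}+\eps_kE(Q')+\mu_k\bigr).
\end{equation}

\emph{Step 3: absorption.}
Let $R$ be the half-side of $Q$. For $p$ in the interior of $Q$, let $R\delta(p)$ be the distance from $p$ to $\partial Q$. Let $Q_p$ be the cube with center $p$ and half-side $R\delta(p)/8$. We claim that
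\begin{equation}\label{eq:cover}
 E(4Q_p)\le C\sup_{p'\in4Q_p}E(Q_{p'}).
\end{equation}
Cover $4Q_p$ by a grid of $15^3$ cubes of one eighth its side, with consecutive cubes overlapping by half. For fixed $y$, the approximating polynomials in $s$ on two consecutive intervals differ in $L^2$, on the overlap, by at most the sum of the two errors. As they have degree at most one, the same bound holds on the whole column up to a constant. So $E(4Q_p)$ is controlled by the values of $E$ on the small cubes. Each small cube lies in the concentric cube $Q_{p'}$, which has comparable size. Since $|Q'|E(Q')^2$ increases with $Q'$, \eqref{eq:cover} follows.

For an exponent $m$ to be chosen, put
\[
 S=\sup_p\delta(p)^mE(Q_p)<\infty,\qquad n_k=\|w\|_{\frac18Q}.
\]
If $|p'-p|_\infty\le R\delta(p)/10$, we may use \eqref{eq:local} with $Q'=4Q_p$, $Q_1=Q_p$ and $Q_2=Q_{p'}$. Together with \eqref{eq:cover}, this gives
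\[
 E(Q_{p'})\le C_1\bigl(\|w\|_{Q_p}+\eps_k2^m\delta(p)^{-m}S+\mu_k\bigr),
\]
with $C_1$ independent of $m$. If $\delta(p')\ge\frac9{10}$, take for $p$ the center of $Q$. Otherwise take $p$ on the segment from $p'$ to the center, with $\delta(p')=\frac9{10}\delta(p)$, and use $\|w\|_{Q_p}\le E(Q_p)$. We obtain
\[
 S\le C_1\bigl((\tfrac9{10})^m+2^m\eps_k\bigr)S+C_1(n_k+\mu_k).
\]
Fix $m$ with $C_1(\frac9{10})^m\le\frac14$. For large $k$ we get $S\le2C_1(n_k+\mu_k)$. By \eqref{eq:cover},
\[
 E(\tfrac12Q)\le C(n_k+\mu_k).
\]

\emph{Step 4: passage to the limit.}
Apply \eqref{eq:W} with $Q'=\frac12Q$, and divide by $\tau_k=\max\{n_k,t_k\}$. The solutions $W/\tau_k$ are bounded in $L^2(\frac12Q)$, and $(w-W)/\tau_k\to0$ in $L^2(\frac12Q)$. Along a subsequence, $w/\tau_k$ therefore converges in $L^2_\loc$, in the interior of $\frac12Q$, to a solution $W_\infty\ge0$ of $LW_\infty=0$.

Pass to a further subsequence on which $n_k/t_k$ converges in $[0,\infty]$. If the limit is finite, $w/t_k$ converges to a multiple of $W_\infty$. If it is infinite, then $\|W_\infty\|_{\frac18Q}=1$, so $W_\infty>0$ by the strong maximum principle. In that case $w/t_k\to\infty$ locally in measure.
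\end{proof}

We now obtain the weak Harnack inequality. It is essential that the constant $C_0$ does not depend on $\theta$.

\begin{proposition}\label{prop:growth}
Suppose that $\det D^2u\ge0$ near $0$ and that $u$ is not affine in any neighborhood of $0$. Put $C_0=2^{15}$. For every $\theta\in(0,1)$ there is $\eps>0$ with the following property. If $|x|\le\eps$, $0<\mu\le\eps$, $0<r\le\eps\ell(\mu)$ and $t\ge\sqrt\mu$, then
\[
 |\{\lambda\le t\}\cap B_r(x)|\ge\theta|B_r|
 \quad\Longrightarrow\quad
 |\{\lambda\le C_0t\}\cap B_r(x)|\ge\tfrac12|B_r| .
\]
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $x_k,\mu_k,r_k,t_k'$ for $\eps=1/k$. We have $|D^2u|\ge\lambda>C_0t_k'$ on half of $B_{r_k}(x_k)$, so $\eta_k\ge t_k'\ge\sqrt{\mu_k}$. Hence Lemma~\ref{lem:blowup} applies. Put
\[
 t_k=t_k'/\eta_k\in[c\sqrt{\mu_k},1],\qquad f_k=\bigl(|\lambda_2(D^2u_k)|/t_k\bigr)^{1/3}.
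\]
Then
\begin{equation}\label{eq:sets}
 |\{f_k\le1\}\cap B_1|\ge\theta|B_1|,\qquad |\{f_k\ge32\}\cap B_1|\ge\tfrac12|B_1| .
\end{equation}
We claim that a subsequence of $f_k$ converges in measure on $B_1$ to a function $f$ that is nonnegative and superharmonic on $\R^3$.

If $\det D^2U\not\equiv0$, then $\lambda_2(D^2U)$ has no zero, by Lemma~\ref{lem:harmonic}(2). The first inequality in \eqref{eq:sets} then bounds $t_k$ away from zero, and the claim follows from the same lemma.

If $\det D^2U\equiv0$, apply Proposition~\ref{prop:linear}. The limit $+\infty$ is excluded by \eqref{eq:sets}. So $f_k^3$ converges to a nonnegative harmonic function on the complement of finitely many lines. Lines are polar in $\R^3$, so this function has a superharmonic extension to $\R^3$ \cite[Theorem~5.2.1]{AG}. Its cube root is also superharmonic, which proves the claim.

The inequalities \eqref{eq:sets} pass to $f$. By the second one, for every $x\in B_1$,
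\[
 f(x)\ge\frac1{|B_2|}\int_{B_2(x)}f\ge\frac{32}{16}=2 .
\]
This contradicts the first.
\end{proof}

\begin{proposition}\label{prop:zero}
In case \textup{(Q)} or \textup{(S)}, suppose that $\det D^2u$ vanishes at $0$ and does not change sign near $0$. Then it vanishes identically near $0$.
\end{proposition}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may assume the hypotheses of Proposition~\ref{prop:growth}. Choose $\vartheta\in(0,\frac12)$ with $C_0\le\vartheta^{-\alpha/4}$, and let $\eps$ correspond to $\theta=\vartheta^3/2$.

Call a ball \emph{$t$-small} if $\lambda\le t$ on at least half of it. Let $x,\mu,r,t$ be as in Proposition~\ref{prop:growth}. Then $B_r(x)$ is $C_0t$-small in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $B_{\vartheta r}(x)$ is $t$-small;
\item $B_r(\tilde x)$ is $t$-small for some $\tilde x$ with $|\tilde x-x|\le r/10$.
\end{enumerate}
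In case (ii) we use that the two balls share more than three quarters of their volume.

Suppose that $\lambda(x_*)>0$ for some $x_*$ with $|x_*|<\eps/2$. Let $d(\mu)$ be the distance from $x_*$ to $\{\lambda\le\mu\}$. This function is nonincreasing, and $d(\mu)\le|x_*|$ because $\lambda(0)=0$. Fix $\mu_0\in(0,\lambda(x_*))$ and $0<\eps'<\min\{\eps,d(\mu_0)\}$.

Let $\mu$ be small and put $r=\eps'\ell(\mu)$. Choose $x$ with $\lambda(x)\le\mu$ and $|x-x_*|=d(\mu)$. Let $i$ be the least integer with $\vartheta^{i\alpha}\le\mu$. Since $\lambda\in C^\alpha$, we have $\lambda\le C\mu\le\sqrt\mu$ on $B_{\vartheta^ir}(x)$. Moreover $C_0^i\le\vartheta^{-i\alpha/4}\le C\mu^{-1/4}$. After $i$ applications of (i), the ball $B_r(x)$ is $C\mu^{1/4}$-small.

Now use (ii) to move the center along the segment toward $x_*$, in at most
\[
 j=\Bigl\lfloor\frac{\log(1/\mu)}{10\log C_0}\Bigr\rfloor
\]
steps. Since $C\mu^{1/4}C_0^j\le\mu^{1/8}$, the last ball meets $\{\lambda\le\mu^{1/8}\}$. Hence
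\[
 d(\mu^{1/8})\le\max\{d(\mu)-jr/10,\,0\}+r .
\]
For $\mu^{1/8}\le\mu_0$ we have $d(\mu^{1/8})\ge d(\mu_0)>r$, so the maximum is not $0$. Therefore, for all small $\mu$,
\[
 d(\mu)-d(\mu^{1/8})\ge c\,\ell(\mu)\log(1/\mu).
\]
Sum this over $\mu=\exp(-8^k)$. Since $d$ is bounded, $\sum_k8^k\ell(\exp(-8^k))<\infty$. Since $\ell$ is nondecreasing, it follows that $\int_1^\infty\ell(e^{-\tau})\,d\tau<\infty$. This contradicts \eqref{eq:ell}, so $\lambda\equiv0$ on $B_{\eps/2}$.
\end{proof}

For open gradient maps we must also exclude a change of sign across the set $\{D^2u=0\}$.

\begin{lemma}\label{lem:sign}
In case \textup{(Q)} or \textup{(S)}, suppose that near $0$ we have $\det D^2u\ne0$ wherever $D^2u\ne0$. Then $\det D^2u$ does not change sign near $0$.
\end{lemma}

\begin{proof}
Otherwise there are points $p_k^\pm\to0$ with $\pm\det D^2u(p_k^\pm)>0$, and Lemma~\ref{lem:doubling} applies. By \eqref{eq:ell}, there are arbitrarily small $\mu$ with $\ell(\mu)\ge(\log\mu)^{-2}$. Choose such numbers $\mu_k\to0$ and put $r_k=\mu_k^{1/(4N)}$. We take $\mu_k$ so small that the determinant has no zero in $B_{r_k}(p_k^\pm)$.

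By continuity, there is a point $x_k$ on the segment from $p_k^-$ to $p_k^+$ such that $\{\det D^2u>0\}$ fills exactly half of $B_{r_k}(x_k)$. We have $r_k/\ell(\mu_k)\to0$ and $\eta_k\ge c\mu_k^{1/4}$, so \eqref{eq:scales} holds for large $k$. Let $U$ be a limit given by Lemma~\ref{lem:blowup}.

By Lemma~\ref{lem:harmonic}(1), some compact connected set $K\subset\{D^2U\ne0\}$ contains more than half of $B_1$. For large $k$ we have $D^2u_k\ne0$ on $K$, so $\det D^2u_k$ has a constant strict sign on $K$. This contradicts the choice of $x_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) If $\det D^2u$ does not change sign, its zero set is open by Proposition~\ref{prop:zero}. It is also closed in $\Omega$, and (L1) follows.

Suppose that $Du$ is open. Lemma~\ref{lem:open} and Proposition~\ref{prop:zero} show that $D^2u$ never has rank two, and rank one is impossible. Lemma~\ref{lem:sign} therefore applies at any point where $D^2u=0$. By Proposition~\ref{prop:zero} the determinant would vanish near such a point, contrary to Lemma~\ref{lem:open}. This proves (L2).

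(b) Let $\omega_*(t)=t\log^2t$ for $t\le e^{-2}$ and $\omega_*(t)=4e^{-2}$ for larger $t$. Then $\omega_0=\min\{\omega,\omega_*\}$ is a modulus, $\omega_0\le1$, and $1/\omega_0$ is integrable near $0$. Take $0\le\zeta\in C_c^\infty(\frac12,1)$ with integral one, and put
\[
 h(t)=\int\omega_0(|t|\sigma)\,\zeta(\sigma)\,d\sigma .
\]
By concavity, $\frac12\omega_0(|t|)\le h(t)\le\omega_0(|t|)$ and $|h(t)-h(t')|\le\omega(|t-t'|)$. The function $h$ is smooth for $t\ne0$, and $|t^ih^{(i)}(t)|\le C_i|t|\log^2|t|$ near $0$.

Let $g$ be the inverse of the homeomorphism $t\mapsto\int_0^td\tau/h(\tau)$ of $\R$. Away from $0$ we have $g^{(j)}=h_j(g)$, where $h_1=h$ and $h_{j+1}=hh_j'$. By induction, $|t^ih_j^{(i)}(t)|\le C_{ij}|t|\log^{2j}|t|$ near $0$. So all derivatives of $g$ tend to zero at $0$. Hence $g\in C^\infty(\R)$ and $g'=h(g)$ everywhere. Define
\[
 u(x)=x_1x_2+\int_0^{x_3}g,\qquad
 a(q)=I-\tfrac12h(q_3)\,(e_1\otimes e_2+e_2\otimes e_1).
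\]
The eigenvalues of $a$ lie in $[\frac12,\frac32]$, and $a^{ij}(Du)u_{ij}=g'-h(g)=0$. The map $Du=(x_2,x_1,g(x_3))$ is a homeomorphism of $\R^3$. Its Jacobian $-h(g(x_3))$ is nonpositive and vanishes exactly on $\{x_3=0\}$.
\end{proof}

\section{The classification theorem in arbitrary dimension}\label{sec:class}

In this section $n\ge3$, and $F$ is smooth and elliptic. We first show that an inverse-flat equation admits very few singular Hessians.

\begin{lemma}\label{lem:rank}
Let $F$ be inverse-flat, and suppose that $F(H_0,q_0,z_0,x_0)=0$ with $\dim\ker H_0\ge2$. Then $n=3$, $H_0=0$, and $F(0,q,z,x)=0$ for all $(q,z,x)$ near $(q_0,z_0,x_0)$.
\end{lemma}

\begin{proof}
We first exclude $\dim\ker H_0=2$. Choose $0\ne\xi\in\ker H_0$ and write $H_0=JB_0J^T$. The kernel of $B_0\in\Sym_{n-1}$ is one-dimensional. Near $B_0$, the hypersurface
\[
 \mathcal S=\{B:F(JBJ^T,q_0,z_0,x_0)=0\}
\]
has a positive definite normal. The hypersurface $\{\det B=0\}$ has the rank-one normal $\adj B_0$ at $B_0$. Since $n-1\ge2$, the two are transversal. So $B_0$ lies in the closure of a connected subset $\mathcal S'\subset\mathcal S$ consisting of invertible matrices.

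The points $(B^{-1},0)$, $B\in\mathcal S'$, lie in one component of $\Sigma$. Hence $\tr(MB^{-1})=b$ on $\mathcal S'$ for some constants $M$ and $b$. Here $M$ is a nonzero multiple of $\Psi_P$, and so is definite. Multiplying by $\det B$ and letting $B\to B_0$ gives $\tr(M\adj B_0)=0$. This is impossible, because $\adj B_0$ has rank one.

Next suppose that $H_0\ne0$ and $\dim\ker H_0>2$. Diagonalize $H_0$ with first entry nonzero. Replace all but two of the zero diagonal entries by a small $\eps>0$, and restore the equation by a small change of the first entry. This produces a zero of $F$ with two-dimensional kernel, which has been excluded. Thus $H_0=0$.

If $n\ge4$, ellipticity gives a zero of $F$ of the form $\diag(t,\eps,\dots,\eps,0,0)$ with $t<0<\eps$, which is again excluded. Thus $n=3$. Finally, for $(q,z,x)$ near $(q_0,z_0,x_0)$ the equation $F(te_1\otimes e_1,q,z,x)=0$ has a small solution $t$. By the first part of the proof, $t=0$.
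\end{proof}

At points of rank $n-1$, the normal form \eqref{eq:normal} takes the place of the matrix cancellation in \cite{LLM,LiuShi}.

\begin{proposition}\label{prop:corank}
Let $F$ be inverse-flat and let $u$ be a smooth solution of \eqref{eq:F}. Suppose that $D^2u(x_0)$ has rank $n-1$ and that $\det D^2u$ does not change sign near $x_0$. Then $\det D^2u$ vanishes identically near $x_0$.
\end{proposition}

\begin{proof}
Rotate the kernel to the $x_n$-axis. The partial Legendre transform satisfies $\Gamma(Z)=0$, where $Z=(P,w,s,\iota)$. By \eqref{eq:iota},
\[
 Z_s=(P_s,w_s,1,\iota_s),\qquad \iota_s=(0,w,D_yw,-sw,-sD_yw),\qquad P_{ss}=D_y^2w .
\]
Differentiating the equation twice in $s$ gives
\[
 d\Gamma(Z_{ss})+d^2\Gamma(Z_s,Z_s)=0 .
\]
The first term equals $\Gamma^{ij}w_{ij}+O(|w|+|Dw|)$, where $(\Gamma^{ij})$ is the derivative of $\Gamma$ with respect to $D^2\phi$. By \eqref{eq:G-elliptic}, this matrix is positive definite near the point. Up to an error $O(|w|+|Dw|)$, the second term is the second derivative of $\Gamma$ at $(P,0,s,\iota)$ in the direction $(P_s,0,1,0)$. That derivative vanishes by \eqref{eq:normal}. Thus
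\[
 |\Gamma^{ij}w_{ij}|\le C(|w|+|Dw|).
\]
The function $w$ has one sign and vanishes at an interior point. By the strong maximum principle it vanishes identically near that point.
\end{proof}

For the converse we prescribe the Taylor polynomial of a solution. Examples of this kind were constructed for the special Lagrangian equation by Nadirashvili and Vl\u adu\c t \cite{NV} and by Wang and Yuan \cite{WangYuan}.

\begin{proposition}\label{prop:necessary}
If $F$ is not inverse-flat, then \eqref{eq:F} has a smooth local solution whose gradient is injective and whose Hessian determinant has one sign and exactly one zero.
\end{proposition}

\begin{proof}
Some hypersurface $\Sigma$ has a nonzero second fundamental form at some point. After a shift of $s$ and a substitution as in Section~\ref{sec:prelim}, we may assume that this point is $(P_0,0)$ and that
\[
 (q,z,x)=0,\qquad \xi=e_n,\qquad J=\begin{pmatrix}I\\0\end{pmatrix}.
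\]
These data correspond to $\iota=0$, so $\Psi(P,s)=-G(P,0,s,0)$. Since $\Psi_P\ne0$, the tangent vectors with nonzero $s$-component are dense in the tangent space of $\Sigma$. Hence there is $P_1\in\Sym_{n-1}$ with
\[
 G(P_0+sP_1,0,s,0)=\kappa s^2+O(s^3),\qquad \kappa\ne0 .
\]
Let $M>0$ be the matrix \eqref{eq:G-elliptic} at the jet $(P_0,0,0,0)$. Put $\gamma=-\kappa/\tr M$ and
\[
 \phi_1=\tfrac12\,y^T(P_0+sP_1)y+\gamma\bigl(\tfrac12s^2|y|^2+\tfrac1{12}s^4\bigr).
\]
On the axis $y=0$, the first term has $w=0$ and $\iota=0$. The second has Hessian $\gamma s^2I$ there, and its value and gradient are $O(s^3)$. Therefore
\[
 G[\phi_1](0,s)=(\kappa+\gamma\tr M)s^2+O(s^3)=O(s^3).
\]

We now remove the remaining terms of degree at most two from $G[\phi_1]$. Adding a homogeneous polynomial $p$ of degree $m\in\{3,4\}$ changes $G[\,\cdot\,]$ by $M^{ij}p_{ij}+O(|(y,s)|^{m-1})$. The operator $\sum_{i,j<n}M^{ij}\partial_{ij}$ maps the forms of degree $m$ in $y$ onto those of degree $m-2$. So we can successively add
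\begin{itemize}
\item a cubic form in $y$, to remove the terms linear in $y$;
\item $s$ times a cubic form in $y$, to remove the terms $sy_i$;
\item a quartic form in $y$, to remove the terms quadratic in $y$.
\end{itemize}
These corrections are affine in $s$ and do not change the $2$-jet on the axis. The result is a polynomial $\phi_*$ with
\[
 G[\phi_*]=O(|(y,s)|^3),\qquad \partial_s^2\phi_*=\gamma(|y|^2+s^2).
\]

A standard perturbation argument gives an exact solution with the same $4$-jet. Let $\mathcal X\subset C^{4,1/2}(\overline{B_1})$ consist of the functions with vanishing $4$-jet at $0$, and let $\mathcal Y\subset C^{2,1/2}(\overline{B_1})$ consist of those with vanishing $2$-jet. The operator $M^{ij}\partial_{ij}:\mathcal X\to\mathcal Y$ has a bounded right inverse $K$: solve the Dirichlet problem and subtract the Taylor polynomial of degree four. For $\psi$ in the closed unit ball of $\mathcal X$, put $\phi=\phi_*+\rho^4\psi(\cdot/\rho)$. Then
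\[
 \rho^{-2}G[\phi](\rho\,\cdot)=M^{ij}\psi_{ij}+\mathcal R_\rho(\psi).
\]
By Taylor's formula, $\mathcal R_\rho$ takes values in $\mathcal Y$, and its norm and Lipschitz constant are $O(\rho)$. For small $\rho$ the map $\psi\mapsto-K\mathcal R_\rho(\psi)$ is a contraction of the unit ball. Its fixed point gives a solution of $G[\phi]=0$, which is smooth near $0$ by elliptic regularity.

For this solution $w=(\gamma+o(1))(|y|^2+s^2)$. On a small cube $\phi_s$ is therefore strictly monotone in $s$, and $w$ vanishes only at the origin. Since $P_0$ is invertible, $\phi$ is the partial Legendre transform of a smooth solution $u$ of \eqref{eq:F}. By \eqref{eq:legendre}, $u$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By invariance of domain, (iii) implies (i). By Proposition~\ref{prop:necessary}, each of (i) and (ii) implies (iv).

Assume (iv), and let $u$ be a smooth solution. By Lemma~\ref{lem:rank}, at each zero of $\det D^2u$ either the rank is $n-1$, or $n=3$ and we are in case (S). By Propositions~\ref{prop:corank} and~\ref{prop:zero}, the determinant vanishes identically near any zero around which it does not change sign. This gives (ii).

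If $Du$ is open, Lemma~\ref{lem:open} now excludes points of rank $n-1$. Lemmas~\ref{lem:sign} and~\ref{lem:open} then exclude the points of type (S). This gives (iii).
\end{proof}

\section{Quasilinear and Hessian equations}\label{sec:examples}

\subsection{Quasilinear equations}

Theorem~\ref{thm:class} shows exactly which source terms, and which dependence on $u$ and $x$, can be added to \eqref{eq:main}.

\begin{corollary}\label{cor:quasi}
Let $n\ge3$, and let $a>0$ and $f$ be smooth on a nonempty open set of triples $(q,z,x)$. The equation
\[
 a^{ij}(Du,u,x)u_{ij}=f(Du,u,x)
\]
has the Lewy property if and only if $n=3$, $f\equiv0$, and each of the matrix functions
\[
 M(s)=J^Ta(q,\,z+s\,q\cdot\xi,\,x+s\xi)\,J,
\]
with $\xi$ and $J$ as in \eqref{eq:Psi}, is locally constant up to a positive scalar factor.
\end{corollary}

\begin{proof}
At a point where $f\ne0$ the equation is satisfied by a matrix of rank one. At a point where $f=0$ it is satisfied by $H=0$. So, by Lemma~\ref{lem:rank}, inverse-flatness forces $f\equiv0$ and $n=3$. In that case $\Sigma$ is given by $\tr(M(s)\adj P)=0$. Its slices at fixed $s$ are planes through the origin, with the origin removed. Such slices lie in one hyperplane exactly when they coincide.
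\end{proof}

For example, the condition holds for
\[
 a=a_0(q,\,z-q\cdot x)+c(q,\,z-q\cdot x)\,x\otimes x .
\]
On the other hand, Lewy's theorem fails for Poisson's equation and for the prescribed mean curvature equation whenever the smooth right-hand side is not identically zero.

\subsection{Hessian equations}

\begin{corollary}\label{cor:hessian}
The following equations with smooth data have the Lewy property on any open set of jets where they are elliptic:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for $n=3$,
\[
 \tr\bigl(a(Du)D^2u\bigr)+\tr\bigl(b(Du)\adj D^2u\bigr)+c(D^2u,Du,u,x)\det D^2u=0;
\]
\item for $n=3$, $\sum_i\psi(\lambda_i(D^2u))=0$, where $\psi$ is odd and $\psi'>0$;
\item for $n\ge3$, $\sigma_{n-2}(D^2u)+b(Du)\,\sigma_{n-1}(D^2u)=0$, where $\sigma_k$ is the $k$th elementary symmetric function of the eigenvalues.
\end{enumerate}
\end{corollary}

\begin{proof}
We may take $|\xi|=1$ and $J^TJ=I$, since other choices change $(P,s)$ linearly. In case (1) we have $\adj(JBJ^T)=(\det B)\,\xi\otimes\xi$, so $\Sigma$ is given by $\tr(J^TaJ\adj P)+\xi^Tb\,\xi=0$. In case (2) it is given by $\tr P=0$, and in case (3) by $\tr P+b=0$. Each of these equations is affine in $P$.
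\end{proof}

\begin{remark}
Consider the special Lagrangian equation $\sum_{i=1}^3\arctan\lambda_i=\Theta$, with $|\Theta|<3\pi/2$. For $|\Theta|\ge\pi$ the hypersurface $\Sigma$ is empty. For $|\Theta|<\pi$ it is nonempty and, with $J^TJ=I$, lies in the quadric
\[
 \cos\Theta\,\tr P=\sin\Theta\,(\det P-1).
\]
This quadric contains a piece of a hyperplane only if $\sin\Theta=0$. Hence the Lewy property holds exactly when $\Theta=0$ or $|\Theta|\ge\pi$. Under the Legendre transform, this agrees with the singular solutions of subcritical phase in \cite{NV,WangYuan} and with the Hessian estimate at the critical phase in \cite{WarrenYuan}.
\end{remark}

\end{document}
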